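\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\cP}{\mathcal P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bS}{\overline S}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Symmetric Brace Algebras with Divided Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the isomorphism between symmetric brace algebras and pre-Lie algebras to braces with divided powers over an arbitrary commutative ring. Such braces are equivalent to a pre-Lie product together with one binary operation for each power of a non-invertible prime $p$, subject to identities in the degrees $p^i$ and $p^i+p^j$ only. No operation and no degree can be omitted. We then prove a Poincar\'e--Birkhoff--Witt theorem for enveloping brace algebras in all characteristics, and decide the Nielsen--Schreier property in characteristic $p$ for ordinary, restricted and divided symmetric braces.
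\end{abstract}

\maketitle

\section*{Introduction}

Symmetric braces $x\br{y_1,\dots,y_n}$ describe the simultaneous substitution of several multilinear maps into another one. Their axioms form an infinite and overdetermined system. The central result of Lada and Markl \cite{LM}, first obtained by Guin and Oudom \cite{OG}, is that this system collapses to one operation and one identity: the category of symmetric brace algebras is isomorphic to the category of pre-Lie algebras.

Applications such as the transfer formula of \cite[Section~3]{LM} use the quotients $\frac1{n!}x\br{y,\dots,y}$. Over a general ring these must be supplied as extra structure, which leads to {\em divided symmetric brace algebras}. Cesaro \cite{Ces} showed that, on free modules, these are the pre-Lie algebras with divided symmetries in the sense of Fresse \cite{Fre}. Verstraete \cite{Ver} built an integral deformation theory on them. Their descriptions use braces of all orders and an axiom for every pair of orders. To our knowledge, no analog of the collapse has been known.

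In this note we prove such an analog, for every module over every commutative ring $k$. Divided braces are equivalent to a pre-Lie product together with binary operations $x\circ_q y$, where $q$ runs over the powers of the primes $p$ not invertible in $k$. Identities are needed only in the degrees $2$, $p^i$ and $p^i+p^j$. Each of these operations and each of these degrees is indispensable. For $k\supset\QQ$ only the pre-Lie identity remains, and we recover the theorem of \cite{LM,OG}. The proof extends braces one order at a time, as Lazard \cite{Laz} extends formal group laws.

Our first application concerns nonsymmetric braces. Over a field of characteristic zero, every pre-Lie algebra embeds in a brace algebra, by Li, Mo and Zhao \cite{LMZ}. Dotsenko and Foissy \cite{DF} strengthened this to a functorial Poincar\'e--Birkhoff--Witt (PBW) theorem. We prove a PBW theorem for flat divided symmetric brace algebras over any ring, and for the restricted pre-Lie algebras of Dzhumadil'daev \cite{Dzh}. Thus, over a field of characteristic $p$, a pre-Lie algebra embeds in a brace algebra exactly when it is restricted. The necessity of this condition was known \cite{Ces,Dok}.

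The second application concerns free algebras. Dotsenko and Umirbaev \cite{DU} proved that subalgebras of free pre-Lie algebras are free in characteristic zero, and named positive characteristic as an open direction. We show that their statement fails in every positive characteristic. It becomes true for restricted pre-Lie algebras, for divided symmetric brace algebras and for brace algebras.

Section~\ref{s1} contains the definitions. The equivalence and its optimality are Theorems~\ref{main} and~\ref{sharp} of Section~\ref{s2}. Enveloping algebras are treated in Section~\ref{s3}, and subalgebras of free algebras in Section~\ref{s4}.

\section{Divided Symmetric Brace Algebras}\label{s1}

We first fix our notation for divided powers. Throughout, $k$ is a nonzero commutative ring with unit, and endomorphisms act on the right. As in \cite[Section~2]{LM}, modules carry no homological grading, so no Koszul signs occur.

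The algebra $\Gamma(L)=\bigoplus_n\Gamma^n(L)$ of a $k$-module $L$ is the commutative algebra generated by symbols $y^{(n)}$ of degree $n\ge1$, $y\in L$, with $y^{(0)}=1$ and the relations
\begin{equation}\label{rel}
\begin{gathered}
(\lambda y)^{(n)}=\lambda^ny^{(n)},\qquad
(y+z)^{(n)}=\sum_{a+b=n}y^{(a)}z^{(b)},\\
y^{(a)}y^{(b)}=\binom{a+b}{a}y^{(a+b)}.
\end{gathered}
\end{equation}
We have $\Gamma^1(L)=L$. The functor $\Gamma$ commutes with extension of scalars and turns direct sums into tensor products. Linear maps out of $\Gamma^n(L)$ are the same as homogeneous polynomial laws of degree $n$ on $L$. See \cite{Roby} for these facts.

A {\em system of braces} on $L$ is a linear map $L\ot\Gamma(L)\to L$, $x\ot u\mapsto x\br u$, with $x\br1=x$. Its restriction to $L\ot\Gamma^n(L)$ is the brace of {\em order} $n$. Such a system defines a bilinear product $*$ on $\Gamma(L)$, with unit $1$, by the polynomial laws
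\begin{equation}\label{star}
y^{(m)}*z^{(n)}:=\sum z^{(n_0)}\prod_{i\ge0}\big(y\br{z^{(i)}}\big)^{(m_i)},
\end{equation}
where the sum is over $\sum_i m_i=m$ and $n_0+\sum_i im_i=n$. This is the divided form of the product of \cite{OG}. For $u\in\Gamma^m(L)$ and $v\in\Gamma^n(L)$ with $m,n\ge1$, the element $u*v$ involves only braces of order $\le n$, and
\[
u*v-uv\in\textstyle\bigoplus_{m\le j<m+n}\Gamma^j(L).
\]
If $I$ is a nilpotent ideal of a commutative $k$-algebra and $y,z\in L\ot I$, we put $\exp y:=\sum_ny^{(n)}$. Then \eqref{star} reads
\begin{equation}\label{exp}
\exp y*\exp z=\exp(y\odot z),\qquad y\odot z:=z+y\br{\exp z}.
\end{equation}

\begin{definition}
A {\em divided symmetric brace algebra} is a module $L$ with a system of braces such that
\begin{equation}\label{ax}
x\br u\br v=x\br{u*v}
\end{equation}
for all $x\in L$ and $u,v\in\Gamma(L)$. An {\em $N$-bud} is a module with braces of order $\le N$ that satisfy \eqref{ax} whenever $\deg u+\deg v\le N$. Morphisms are linear maps that preserve the given braces.
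\end{definition}

\begin{remark}
The operations $x\br{y_1^{(r_1)}\cdots y_s^{(r_s)}}$ are the weighted braces of \cite{Ces}, and \eqref{rel} and \eqref{ax} are the relations of \cite[Theorem~B]{Ces}. The operations $x\br{y_1\cdots y_s}$ are symmetric braces in the sense of \cite{LM}, because the multilinear part of \eqref{exp} is the sum over unshuffles in their axiom. That axiom is \eqref{ax} with the symmetric algebra $S(L)$ in place of $\Gamma(L)$. If $k\supset\QQ$, then $S(L)=\Gamma(L)$ and the two notions agree.
\end{remark}

\begin{example}\label{brace}
A (nonsymmetric) {\em brace algebra} \cite{GV} is a module $B$ with a linear map $x\ot u\mapsto x\{u\}$ from $B\ot T(B)$ to $B$, where $T(B)=\bigoplus_nB^{\ot n}$, such that $x\{1\}=x$ and $x\{u\}\{v\}=x\{u*v\}$. Here
\begin{equation}\label{starT}
(y_1\cdots y_m)*v:=\sum v_0\;y_1\{v_1\}\;v_2\cdots y_m\{v_{2m-1}\}\;v_{2m},
\end{equation}
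summed over all factorizations $v=v_0v_1\cdots v_{2m}$ into possibly empty words. The product $*$ and deconcatenation make $T(B)$ a Hopf algebra.

Let $j$ be the homomorphism from $\Gamma(B)$ to the shuffle algebra $T(B)$ with $j(y^{(n)})=y^{\ot n}$. Put $Z=j(\exp z)=(1-z)^{-1}$, the inverse being taken for concatenation. Formula \eqref{starT} gives
\[
j(\exp y)*Z=(1-z-y\{Z\})^{-1}.
\]
Comparing with \eqref{exp}, we see that $x\br u:=x\{j(u)\}$ is a divided symmetric brace structure and that $j$ preserves $*$. This structure is due to Cesaro \cite{Ces}.
\end{example}

The following lemma says that associativity of $*$ holds one degree beyond the axioms.

\begin{lemma}\label{assoc}
Suppose that a system of braces satisfies \eqref{ax} whenever $\deg u+\deg v<N$. Then $(u*v)*w=u*(v*w)$ for all homogeneous $u,v,w$ of total degree $\le N$.
\end{lemma}

\begin{proof}
Take a polynomial ring over $k$ modulo all monomials of degree $>N$, and let $I$ be the ideal of the variables. For $a,b,c\in L\ot I$, both $a\br{b^{(m)}}\br{c^{(n)}}$ and $a\br{b^{(m)}*c^{(n)}}$ lie in $L\ot I^{1+m+n}$. They vanish for $m+n\ge N$ and agree for $m+n<N$. Hence $a\br{\exp b}\br{\exp c}=a\br{\exp(b\odot c)}$, and
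\[
(a\odot b)\odot c=c+b\br{\exp c}+a\br{\exp b}\br{\exp c}=a\odot(b\odot c).
\]
By \eqref{exp}, $(\exp a*\exp b)*\exp c=\exp a*(\exp b*\exp c)$. Now take $a=\sum s_ia_i$ with $a_i\in L$, and similarly $b$ and $c$, using distinct variables throughout. The coefficients of $\exp a$ are the monomials $\prod a_i^{(r_i)}$, and such monomials span $\Gamma(L)$. Comparing coefficients proves the lemma.
\end{proof}

\section{Equivalence with Frobenius pre-Lie algebras}\label{s2}

The goal of this section is to describe all extensions of an $(N-1)$-bud to an $N$-bud. A $1$-bud is a module with an arbitrary bilinear product $x\circ y=x\br y$, and a divided symmetric brace algebra is a compatible sequence of buds. So this description will yield the equivalence.

We need some arithmetic. Let $\cP$ be the set of all $p^i$, $i\ge1$, where $p$ is a prime not invertible in $k$. A pair $(q,q')$ is {\em critical} if it is $(1,1)$, or $(p^i,p^j)$ with $i,j\ge0$ for such a prime. An integer $N\ge2$ is {\em critical} if $N\in\cP$ or $N=q+q'$ for a critical pair. Put
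\[
d_N:=\gcd\Big\{\binom Na:\ 0<a<N\Big\}=\sum_{0<a<N}\nu_a\binom Na,
\]
with integers $\nu_a$ chosen once for each $N$. Recall that $d_N=p$ if $N$ is a power of a prime $p$, and $d_N=1$ otherwise. Thus $d_N$ is invertible in $k$ if and only if $N\notin\cP$.

Let $L$ be an $(N-1)$-bud. For homogeneous $u,v$ of positive degrees with sum $N$, define the {\em defect} $\delta(u,v)\in\End(L)$ by
\[
x\,\delta(u,v):=x\br u\br v-x\br{u*v-uv},
\]
and put $\kappa(y):=\sum_a\nu_a\,\delta(y^{(a)},y^{(N-a)})$. Only braces of order $<N$ occur here. An extension of $L$ to an $N$-bud is precisely a linear map
\begin{equation}\label{R}
R:\Gamma^N(L)\to\End(L)\quad\text{with}\quad R(uv)=\delta(u,v).
\end{equation}

\begin{lemma}\label{cocycle}
Let $u_1,\dots,u_s$ be homogeneous of positive degrees with sum $N$. Then $\delta(u_1\cdots u_r,u_{r+1}\cdots u_s)$ does not depend on $r$, for $0<r<s$. It is symmetric in the $u_i$ if $s\ge3$. It is also symmetric for $s=2$, provided that
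\begin{equation}\tag{C}\label{C}
\delta(y^{(q)},z^{(q')})=\delta(z^{(q')},y^{(q)})
\end{equation}
for all $y,z\in L$ and all critical pairs with $q+q'=N$.
\end{lemma}

\begin{proof}
Set the braces of order $\ge N$ equal to zero, and write $r_u$ for the operator $x\mapsto x\br u$. Extend $\delta$ by $\delta(u,v):=r_ur_v-r_{u*v}$. This vanishes in total degree $<N$. For $u,v,w$ of positive degrees with sum $N$, we therefore get
\[
\delta(uv,w)=\delta(u*v,w)=r_ur_vr_w-r_{(u*v)*w},
\]
and likewise $\delta(u,vw)=r_ur_vr_w-r_{u*(v*w)}$. These agree by Lemma~\ref{assoc}, which gives the independence of $r$. If $s\ge3$, any two adjacent factors can be placed in the same argument of $\delta$, where they commute.

It follows that $\delta(u,v)-\delta(v,u)$ vanishes when $u$ or $v$ is a product of elements of positive degree. So it factors through $Q^m\ot Q^n$, where $Q^m$ is the quotient of $\Gamma^m(L)$ by the span of such products. The module $Q^m$ is spanned by the $y^{(m)}$, and for $m\ge2$ it is killed by $d_m$, by \eqref{rel}. Hence $Q^m\ot Q^n=0$ unless $(m,n)$ is critical, and the critical pairs are covered by \eqref{C}.
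\end{proof}

We will use Lazard's lemma on symmetric cocycles \cite[Lemme~3]{Laz}, in the following form. Let $f_1,\dots,f_{N-1}$ be elements of an abelian group such that
\[
f_a=f_{N-a},\qquad \binom{a+b}{a}f_{a+b}=\binom{N-a}{b}f_a\quad(a,b\ge1,\ a+b<N).
\]
Then there is an element $f$ with $f_a=\frac1{d_N}\binom Naf$ for all $a$. Necessarily $f=\sum\nu_af_a$. The next proposition is the technical core of the section.

\begin{proposition}\label{ext}
Let $L$ be an $(N-1)$-bud, $N\ge2$. Every extension of $L$ to an $N$-bud requires \eqref{C}. Assume that \eqref{C} holds.

If $N\notin\cP$, there is exactly one extension. If $N=p^i\in\cP$, the formula $x\circ_Ny=x\br{y^{(N)}}$ identifies the extensions with the operations $x\circ_Ny$ that are linear in $x$ and satisfy
\begin{align}
x\circ_N(\lambda y)&=\lambda^N\,x\circ_Ny,\tag{F1}\label{F1}\\
x\circ_N(y+z)&=x\circ_Ny+x\circ_Nz+\sum_{0<a<N}x\,\delta(y^{(a)},z^{(N-a)}),\tag{F2}\label{F2}\\
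p\,(x\circ_Ny)&=x\,\kappa(y).\tag{F3}\label{F3}
\end{align}
\end{proposition}

\begin{proof}
Condition \eqref{C} is necessary by \eqref{R}, since $\Gamma(L)$ is commutative. Assume it from now on. We claim that $R\mapsto g$, where $g(y)=R(y^{(N)})$, identifies the maps \eqref{R} with the functions $g:L\to\End(L)$ satisfying
\begin{align}
g(\lambda y)&=\lambda^Ng(y),\label{g1}\\
g(y+z)&=g(y)+g(z)+\sum_{0<a<N}\delta(y^{(a)},z^{(N-a)}),\label{g2}\\
\binom Na g(y)&=\delta(y^{(a)},y^{(N-a)}),\qquad0<a<N.\label{g3}
\end{align}
These conditions are necessary by \eqref{rel}, and $g$ determines $R$.

Conversely, let $g$ satisfy them. Consider the polynomial algebra on the symbols $y^{(n)}$, and define a linear map $\tilde R$ on its part of degree $N$ as follows. It sends $y^{(N)}$ to $g(y)$, and a monomial $u_1\cdots u_s$ with $s\ge2$ to $\delta(u_1,u_2\cdots u_s)$. By Lemma~\ref{cocycle} this is well defined, and $\tilde R(ff')=\delta(\bar f,\bar f')$ for $f,f'$ of positive degree with images $\bar f,\bar f'$ in $\Gamma(L)$. Hence $\tilde R$ kills all multiples of the relations \eqref{rel} of degree $<N$. It kills the relations of degree $N$ by \eqref{g1}--\eqref{g3}. So it descends to the required $R$, and the claim follows.

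By Lemma~\ref{cocycle}, the elements $f_a=\delta(y^{(a)},y^{(N-a)})$ satisfy the hypotheses of Lazard's lemma. Therefore
\begin{equation}\label{laz}
\delta(y^{(a)},y^{(N-a)})=\frac1{d_N}\binom Na\kappa(y),
\end{equation}
and \eqref{g3} is equivalent to the single equation $d_Ng(y)=\kappa(y)$. This settles the case $N\in\cP$.

If $N\notin\cP$, we are forced to put $g=d_N^{-1}\kappa$, which clearly satisfies \eqref{g1}. To check \eqref{g2}, expand
\[
\delta\big((y+z)^{(b)},(y+z)^{(N-b)}\big)=\sum_{i,l}\delta\big(y^{(i)}z^{(b-i)},y^{(l)}z^{(N-b-l)}\big).
\]
If $a:=i+l$ is neither $0$ nor $N$, Lemma~\ref{cocycle} allows us to collect the powers of $y$ in the first argument. The summand becomes $\binom ai\binom{N-a}{b-i}\delta(y^{(a)},z^{(N-a)})$. By Vandermonde's identity, the whole sum equals
\[
\delta(y^{(b)},y^{(N-b)})+\delta(z^{(b)},z^{(N-b)})+\binom Nb\sum_{0<a<N}\delta(y^{(a)},z^{(N-a)}).
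\]
Multiplying by $d_N^{-1}\nu_b$ and summing over $b$ gives \eqref{g2}.
\end{proof}

\begin{definition}\label{frob}
A {\em Frobenius pre-Lie algebra} is a module $L$ with a bilinear product $x\circ y$ and operations $x\circ_qy$, $q\in\cP$, linear in $x$, that satisfy \eqref{C} for every critical pair and \eqref{F1}--\eqref{F3} for every $N\in\cP$.
\end{definition}

The definition is read inductively. By Proposition~\ref{ext}, the identities of degree $<N$ make $L$ an $(N-1)$-bud, and its defect enters the identities of degree $N$. When written out, these involve only the binary operations, because all braces are given by the recursion
\begin{equation}\label{rec}
x\br{uv}=x\,\delta(u,v),\qquad
x\br{y^{(n)}}=\begin{cases}x\circ y,&n=1,\\ x\circ_ny,&n\in\cP,\\ d_n^{-1}\,x\,\kappa(y)&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{main}
Over any commutative ring, the category of divided symmetric brace algebras is isomorphic to the category of Frobenius pre-Lie algebras. The isomorphism is given by $x\circ y=x\br y$ and $x\circ_qy=x\br{y^{(q)}}$, and its inverse by \eqref{rec}.
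\end{theorem}

\begin{proof}
Proposition~\ref{ext}, applied for $N=2,3,\dots$, gives a bijection between the two kinds of structure on each module. By \eqref{rec} and induction on the order, a linear map preserves all braces if and only if it preserves $\circ$ and all $\circ_q$.
\end{proof}

\begin{example}
For $N=2$ the defect is the associator,
\[
x\,\delta(y,z)=(x\circ y)\circ z-x\circ(y\circ z),
\]
so \eqref{C} is the right pre-Lie identity. If $k\supset\QQ$, no other degree is critical, and Theorem~\ref{main} is the theorem of \cite{LM,OG}. For the pair $(p,1)$, write $D(x):=x\circ_py$. By \eqref{star}, identity \eqref{C} becomes
\begin{equation}\label{der}
\begin{split}
D(x\circ z)&-D(x)\circ z-x\circ D(z)\\
&=\sum_{0<i<p}x\big\langle z\br{y^{(i)}}\,y^{(p-i)}\big\rangle-x\big\langle(y\circ z)\,y^{(p-1)}\big\rangle.
\end{split}
\end{equation}
\end{example}

\begin{remark}
If $k$ is a $\ZZ_{(p)}$-algebra, for instance a field of characteristic $p$, then \eqref{F3} follows from the other identities. Indeed, \eqref{g2} and \eqref{laz} give $g(ny)=ng(y)+\frac{n^N-n}{p}\kappa(y)$ by induction on $n\geq1$. Taking $n=p$ and using \eqref{g1}, we get $(p^{N-1}-1)(pg(y)-\kappa(y))=0$, and the first factor is a unit. The remaining rules \eqref{F1}, \eqref{F2} and \eqref{C} parallel Jacobson's three axioms for a restricted Lie algebra.
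\end{remark}

To prove optimality, we use buds that come from modules.

\begin{example}\label{mod}
Let $V$ and $M$ be modules and $1\le n\le\infty$. Suppose that $\rho(u)\in\End(M)$ is defined and linear in $u\in\Gamma(V)$ in degrees $1,\dots,n$, and that $\rho(u)\rho(v)=\rho(uv)$ in total degree $\le n$. On $L=V\oplus M$ define braces of positive order by
\[
(w,m)\br u:=(0,\,m\,\rho(\pr u)),
\]
where $\pr:\Gamma(L)\to\Gamma(V)$ is the projection. They take values in $M$, so $\pr(u*v)=\pr(u)\pr(v)$. Hence $L$ is an $n$-bud, or a divided symmetric brace algebra if $n=\infty$. For finite $n$ and $u,v\in\Gamma(V)$, the defect acts on $M$ as $\rho(u)\rho(v)$.
\end{example}

\begin{theorem}\label{sharp}
The forgetful functor from $N$-buds to $(N-1)$-buds is an isomorphism of categories if and only if $N$ is not critical. For every critical $N$, some $(N-1)$-bud has no extension. For every $q\in\cP$, some module carries two different divided symmetric brace structures whose braces agree in all orders other than $q$.
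\end{theorem}

\begin{proof}
For non-critical $N$, the functor is an isomorphism by Proposition~\ref{ext} and \eqref{rec}. For the other claims, let $p$ be the relevant non-invertible prime and $\FF$ a residue field of $k$ of characteristic $p$. For the pair $(1,1)$, take any residue field. We apply Example~\ref{mod} to $\FF$-vector spaces, defining $\rho$ on the monomial basis of the divided power algebra over $\FF$. Values that are not listed are zero. Note that, for $q=p^i$, the basis element $y^{(q)}$ occurs in no product of elements of positive degree.

Let $N=q+q'$ for a critical pair. Let $V$ have basis $y,z$, let $M$ have basis $m_0,m_1,m_2$, and put
\[
m_0\,\rho(y^{(q)})=m_1,\qquad m_1\,\rho(z^{(q')})=m_2.
\]
In total degree $<N$, both $\rho(u)\rho(v)$ and $\rho(uv)$ vanish, so we have an $(N-1)$-bud. It violates \eqref{C} on $m_0$.

Let $N=pq\in\cP$. Take $V=\FF y$ and $M=\FF[\tau]$, and let $\rho(y^{(aq)})$ be multiplication by $\tau^a/a!$ for $0<a<p$. By Lucas' congruence for binomial coefficients, $\rho$ is multiplicative in total degree $<N$. The defect $\delta(y^{(q)},y^{(N-q)})$ acts on $M$ as $\tau^p/(p-1)!\ne0$. In an extension it would equal $\binom NqR(y^{(N)})$, which is zero.

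Finally, let $q\in\cP$. Take $V=\FF y$, let $M$ have basis $m_0,m_1$, and put $m_0\,\rho(y^{(q)})=m_1$. This $\rho$ is multiplicative in all degrees. The resulting structure differs from the zero structure only in order $q$.
\end{proof}

\section{Enveloping brace algebras}\label{s3}

We now ask which symmetric structures arise inside the brace algebras of Example~\ref{brace}. We begin with the condition that appears in characteristic $p$.

Let $k$ be an $\FF_p$-algebra and $L$ a pre-Lie algebra, with its ordinary symmetric braces. By \cite{OG}, and \cite{Sch} for general rings, $(S(L),*)$ with its usual coproduct is the enveloping bialgebra of the Lie algebra $L$. For $z\in L$ one has $u*z=uz+u\circ z$, where $u\mapsto u\circ z$ is a derivation of $S(L)$. Derivations kill $p$-th powers and $L$ generates $(S(L),*)$. Together with the formula $z*y^p=\sum_i\binom pi z\br{y^i}y^{p-i}$, this gives
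\begin{equation}\label{pth}
(y^pu)*v=y^p(u*v),\qquad z*y^p=zy^p+z\br{y^p}.
\end{equation}

We call $L$ {\em restricted} if $x\br{y^p}=0$ for all $x,y\in L$. This is Dzhumadil'daev's identity \cite{Dzh}
\[
(\cdots((x\circ y)\circ y)\cdots)\circ y=x\circ y^{\circ p},
\]
with $p$ factors $y$ on the left, where $y^{\circ p}$ is the left-normed power. Indeed, for the free pre-Lie algebra over $\FF_p$ the element $y^{*p}-y^p$ is primitive of degree $<p$. It therefore equals its linear part $y^{\circ p}$.

If $L$ is restricted, \eqref{pth} shows that the ideal of $S(L)$ generated by all $y^p$ is also a two-sided ideal for $*$, and that it annihilates $L$. We write $\bS(L)$ for the quotient.

We treat three classes at once. For $A=T$, $\Gamma$ or $\bS$, an {\em $A$-algebra} will mean a brace algebra, a divided symmetric brace algebra or a restricted pre-Lie algebra, respectively. The last case assumes $pk=0$. Each $A$-algebra $L$ is a right module over the associative algebra $U_A(L):=(A(L),*)$; for $A=\Gamma$, associativity is Lemma~\ref{assoc}. The natural maps $\bS\to\Gamma\to T$ preserve $*$, so every brace algebra is an $A$-algebra. Over a field these maps are injective, and their images are subcoalgebras of $T$.

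Milnor and Moore \cite[Theorem~4.4]{MM} proved that a connected graded Hopf algebra over a field is free, on either side, over each graded Hopf subalgebra. Doubling all degrees removes their signs, and we obtain:

\medskip
\noindent(MM)\ {\em Over a field, if $L$ is a graded $A$-subalgebra of a positively graded brace algebra $B$, then $U_T(B)$ is free as a left and as a right $U_A(L)$-module.}
\medskip

Each of the three classes is defined by finitary operations and homogeneous identities, and is stable under extension of scalars. So the free $A$-algebra $F_A(V)$ on a module $V$ exists, and $F_A$ commutes with filtered colimits and extension of scalars. A grading of $V$ by positive {\em weights} extends to $F_A(V)$. Unless stated otherwise, $V$ has weight $1$.

\begin{lemma}\label{free}
The algebra $F=F_A(V)$ satisfies $V\ot U_A(F)\cong F$ via $v\ot u\mapsto v\br u$. If the weight components of $V$ are free of finite rank, so are those of $F$.
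\end{lemma}

\begin{proof}
Let $M$ be a right $U_A(F)$-module. The formula
\[
(x,m)\br u:=(x\br{\pr u},\,m\cdot\pr u),
\]
where $\pr:A(F\oplus M)\to A(F)$ is the projection, makes $F\oplus M$ an $A$-algebra, because $\pr$ preserves $*$. A linear map $f:F\to M$ is $U_A(F)$-linear exactly when $x\mapsto(x,f(x))$ is a homomorphism of $A$-algebras. So every linear map $V\to M$ extends uniquely to a $U_A(F)$-linear map on $F$. This is the first claim. The second follows by induction, since the part of weight $n$ of $V\ot A(F)$ involves $F$ only in weights $<n$.
\end{proof}

Let $E$ be the left adjoint of the functor from brace algebras to $A$-algebras. The {\em enveloping brace algebra} $E(L)$ is a quotient of $F_T(L)$, and we filter it by the images of the parts of weight $\le n$. Let $L_0$ be the module $L$ with all braces of positive order equal to zero.

\begin{theorem}\label{pbw}
Let $L$ be a divided symmetric brace algebra over a commutative ring $k$, or a restricted pre-Lie algebra over an $\FF_p$-algebra $k$. If $L$ is flat over $k$, then $L\to E(L)$ is injective and $\gr E(L)\cong E(L_0)$.
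\end{theorem}

Our proof uses a derived envelope, in the spirit of the characteristic zero theory of \cite{DT,KT}. Let $P_n(L)=F_A^{n+1}(L)$ be the standard simplicial resolution of $L$, and put
\[
X_n(L):=E(P_n(L))=F_T(F_A^n(L)).
\]
Then $H_0X_\bullet(L)=E(L)$, since $E$ preserves coequalizers and reflexive coequalizers are computed on underlying modules.

\begin{lemma}\label{acyc}
If $V$ is a flat module with zero braces, then $H_iX_\bullet(V)=0$ for $i>0$.
\end{lemma}

\begin{proof}
All objects below are graded by weight. Suppose first that $k$ is a field, and abbreviate $P_\bullet(V)$, $X_\bullet(V)$, $E(V)$ to $P_\bullet$, $X_\bullet$, $E$. By Lemma~\ref{free}, $P_n$ is a free $U_A(P_n)$-module and $X_n$ is a free $U_T(X_n)$-module, both on $F_A^n(V)$. So the two-sided bar complex
\[
Y_{r,n}:=P_n\ot U_A(P_n)^{\ot r}\ot U_T(X_n),\qquad r\ge0,
\]
is a resolution of $P_n\ot_{U_A(P_n)}U_T(X_n)=X_n$. These resolutions are simplicial in $n$. Hence the total complex of $Y$ computes $H_*X_\bullet$.

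Assume inductively that $X_\bullet\to E$ is a quasi-isomorphism in weights $<w$. By the K\"unneth formula, so is $T(X_\bullet)\to T(E)$. The map $P_\bullet\to V$ is a homotopy equivalence of simplicial graded vector spaces, and therefore so is $A(P_\bullet)\to A(V)$. Since $P_\bullet$ has only positive weights,
\[
Y_{r,\bullet}\longrightarrow V\ot U_A(V)^{\ot r}\ot U_T(E)
\]
is a quasi-isomorphism in weight $w$ for every $r$. In weight $w$ we thus have
\[
H_iX_\bullet\cong\Tor_i^{U_A(V)}(V,U_T(E)).
\]
Now $V$ is the part of weight $1$ of $E$, and it is a graded $A$-subalgebra. By (MM), these groups vanish for $i>0$. This completes the induction.

For general $k$, the complex $X_\bullet(V)$ commutes with filtered colimits and extension of scalars. A flat module is a filtered colimit of free modules of finite rank, so we may take $V=k^d$. For $A=\bS$, the complex is then extended from the field $\FF_p$. For $A=\Gamma$, it is extended from $\ZZ$. In each weight, $X_\bullet(\ZZ^d)$ consists of free abelian groups of finite rank, by Lemma~\ref{free}, and has no higher homology modulo any prime. By the universal coefficient theorem, its higher homology vanishes and its $H_0$ is free. It is therefore split, and has no higher homology after tensoring with $k$.
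\end{proof}

\begin{proof}[Proof of Theorem~\ref{pbw}]
Let $L_t$ be the $k[t]$-module $L[t]$, with the braces of order $n$ multiplied by $t^n$. It is an $A$-algebra over $k[t]$, isomorphic to the subalgebra $tL[t]$ of $L[t]$. It is graded if $L$ and $t$ are both given weight $1$. It specializes to $L_0$ at $t=0$ and to $L$ at $t=1$.

Form $X_\bullet(L_t)$ over $k[t]$. Its terms are the modules $X_n(L)[t]$, so there is an exact sequence
\[
0\to X_\bullet(L_t)\xrightarrow{\ t\ }X_\bullet(L_t)\to X_\bullet(L_0)\to0.
\]
By Lemma~\ref{acyc}, multiplication by $t$ is injective on the graded module $\widehat E:=H_0X_\bullet(L_t)$. We also have $\widehat E/t\widehat E=E(L_0)$ and $\widehat E/(t-1)\widehat E=E(L)$. Thus $E(L)$ is the colimit of the injections $t:\widehat E_{n-1}\to\widehat E_n$. Since $\widehat E$ is a quotient of $F_T(L)[t]$, the image of $\widehat E_n$ is the $n$-th term of the filtration. The successive quotients are the components of $E(L_0)$, and $\widehat E_1=L$.
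\end{proof}

\begin{corollary}
Over any field, the divided symmetric brace algebras are exactly the divided symmetric subalgebras of brace algebras. Over a field of characteristic $p$, the following conditions on a pre-Lie algebra are equivalent:
\begin{itemize}
\item[(i)] it is restricted;
\item[(ii)] it embeds in a brace algebra;
\item[(iii)] it embeds in a divided symmetric brace algebra.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{pbw} gives the first claim and (i)$\Rightarrow$(ii). Example~\ref{brace} gives (ii)$\Rightarrow$(iii). Finally, (iii)$\Rightarrow$(i) because $y^p=p!\,y^{(p)}=0$ in $\Gamma(L)$.
\end{proof}

Two examples mark the limits of these statements.

\begin{example}
Flatness cannot be dropped from Theorem~\ref{pbw}. Let $k=\ZZ$ and $V=\ZZ/2$, with generator $y$. Apply Example~\ref{mod} to the regular module $M=\Gamma(V)$, and let $m=1\in M$. Then $m\br{y^{(2)}}$ generates $\Gamma^2(V)=\ZZ/4$. But in any brace algebra containing $m$ and $y$, we would have $2\,m\{y\ot y\}=m\{2y\ot y\}=0$.
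\end{example}

\begin{example}
A restricted pre-Lie algebra need not itself carry divided braces. Let $k$ be a field of odd characteristic $p$, and let $L=k[s]/(s^p)$ with $a\circ b=a'b$. By induction, $a\br{b_1\cdots b_n}$ is the $n$-th derivative of $a$ times the product of the $b_i$. So $L$ is restricted. Suppose that $L$ had divided braces, and put $x=s^2$, $y=1$, $z=s^{p-1}$ in \eqref{der}. Since $x\circ z=0$, the left side lies in the ideal $(s)$. On the right side only the term $i=p-1$ survives, and it equals $2$. This is a contradiction.
\end{example}

\section{Subalgebras of free algebras}\label{s4}

In this section $k$ is a field. In characteristic zero, free brace algebras are free pre-Lie algebras \cite{Foi}, and subalgebras of free pre-Lie algebras are free \cite{DU}. The next theorem extends both results to all characteristics. As in Umirbaev's criterion \cite{Umi}, the argument rests on freeness of modules over enveloping algebras. The passage to leading terms is classical, see \cite{Lew}.

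\begin{theorem}\label{ns}
Let $A$ be $T$, $\Gamma$ or, in characteristic $p$, $\bS$. Every $A$-subalgebra of a free brace algebra is a free $A$-algebra. In particular, every subalgebra of a free $A$-algebra is free.
\end{theorem}

\begin{proof}
Let $B=F_T(V)$ and $H=U_T(B)$. We use the standard fact that, over a connected graded Hopf algebra, the tensor product of any graded module with a free one is free for the diagonal action.

By \eqref{starT}, the words of length $\ge m$ span a right ideal of $H$, and the successive quotients are the modules $B^{\ot m}$ with the diagonal action. For $m\ge1$ these are free, by Lemma~\ref{free}. The filtration therefore splits, and it is finite in each weight. So the augmentation ideal $H^+$ is a free right $H$-module.

Let $M\subset B$ be a graded $A$-subalgebra and $K=U_A(M)$. By (MM), the modules $H$, $H^+$ and $B$ are free over $K$. Hence
\[
0\to(B/M)\ot H^+\to(B/M)\ot H\to B/M\to0
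\]
is a free resolution of the $K$-module $B/M$. By Schanuel's lemma, $M$ is projective over $K$. Being positively graded over a connected algebra, it is free: $M=W\ot K$ for a graded subspace $W\subset M$. By Lemma~\ref{free}, the homomorphism $F_A(W)\to M$ is identified with the induced map
\[
W\ot A(F_A(W))\to W\ot A(M).
\]
If it is bijective in weights $<n$, it is thus bijective in weight $n$. So $M$ is free.

Now let $M$ be an arbitrary $A$-subalgebra, and let $\gr M\subset B$ be the span of the components of highest weight of its elements. Apply a brace to elements of $M$. Its component in the highest possible weight is the same brace of their highest components. Hence $\gr M$ is a graded $A$-subalgebra, and $\gr M=F_A(W)$ by the above.

Lift a homogeneous basis of $W$ to elements of $M$ with these highest components. This defines a homomorphism $\phi:F_A(W)\to M$. By Lemma~\ref{free} and induction on $n$, each $f$ of weight $n$ satisfies $\phi(f)\equiv f$ modulo weights $<n$. So $\phi$ is bijective.

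For the last claim it suffices to know that $F_A(V)\to F_T(V)$ is injective. This follows by induction on weight from Lemma~\ref{free} and the injectivity of $A\to T$.
\end{proof}

In characteristic $2$, the restricted pre-Lie algebras are exactly the right alternative algebras, since $(x\circ y)\circ y=x\circ(y\circ y)$ linearizes to the pre-Lie identity. So Theorem~\ref{ns} applies to these as well. For ordinary symmetric braces the answer is the opposite one.

\begin{proposition}
Over every field of characteristic $p>0$, the free pre-Lie algebra on three generators has a subalgebra that is not free.
\end{proposition}

\begin{proof}
Let $x,y,z$ be the generators. Put $a=x\br{y^p}$ and $b=x\br{z^p}$. These are distinct elements of the basis of decorated rooted trees \cite[Section~2]{LM}. By \eqref{pth}, we have $y^p*z^p=y^pz^p=z^p*y^p$, and so
\begin{equation}\label{relation}
a\br{z^p}=b\br{y^p}.
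\end{equation}
Let $M$ be the subalgebra generated by $a,b,y,z$. A product of two or more of these elements has degree $\ge2$, and has degree $>p+1$ if it involves $x$. Comparing multidegrees, we see that $a,b,y,z$ form a basis of $M/(M\circ M)$.

If $M$ were free, it would be isomorphic to the free pre-Lie algebra $\Phi$ on four letters. Sending the letters to $a,b,y,z$ would then give a surjective endomorphism of $\Phi$. Such an endomorphism is bijective on each finite-dimensional quotient $\Phi/\Phi_{>n}$, and hence injective. This contradicts \eqref{relation}, whose two sides come from distinct basis trees of $\Phi$.
\end{proof}

\end{document}
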